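% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Twisted involutions in Coxeter groups and the trace of a transposition\endtitle
\endtopmatter
\document
\define\II{\bold I}
\define\PP{\bold P}
\define\tr{\operatorname{tr}}

\head Introduction\endhead
\subhead 0.1\endsubhead
Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $l$ is its length function, and
$w\mapsto w^*$ is an automorphism of $W$ with square $1$ such that $S^*=S$. The set
$\II_*=\{z\in W;z^*=z^{-1}\}$ of twisted involutions carries a function $\phi:\II_*\to\bold N$
(see \cite{L1, 4.5}), determined by $\phi(1)=0$ and the following rule. If $s\in S$ and
$l(sz)<l(z)$, then $\phi(z)$ equals $\phi(sz)+1$ when $sz=zs^*$, and $\phi(szs^*)$ otherwise.
Consider the three formal power series
$$\PP(u)=\sum_{w\in W}u^{l(w)},\quad \PP_*(u)=\sum_{w\in W;w^*=w}u^{l(w)},\quad
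\Cal R(u)=\sum_{z\in\II_*}u^{l(z)}\Big(\frac{u-1}{u+1}\Big)^{\phi(z)}.$$
The identity below was checked for finite $W$ by Lusztig \cite{L1}, and in affine type $A$ with
$*=1$ by Marberg and White \cite{MW}. Two general proofs are available. Lusztig's \cite{L2} rests
on the Hecke algebra module constructed in \cite{LV}, \cite{L1} and on the computation of one of
its matrix coefficients. De Man's \cite{dM} derives recurrences over parabolic subgroups from
Lefschetz numbers on a filtration of the Coxeter complex. It then reduces infinite groups to finite
ones, and treats the finite ones by induction on the rank, using a reciprocity given by the longest
element. The purpose of this note is to give a shorter proof.

\proclaim{Theorem 0.2 (Lusztig)} For any $W,*$ we have $\Cal R(u)=\PP(u^2)/\PP_*(u)$.
\endproclaim
We let the symmetric group on three letters act on a graded space $\Gamma$ of functions on
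$W\times W$. Up to a common factor, one transposition (composed with $*$) has trace $\PP(u^2)$ and
another has trace $\PP_*(u)\Cal R(u)$. The two transpositions are conjugate, and this is the
theorem; see 2.7. Section 1 provides a basis of $\Gamma$, and Section 2 computes the two traces.

The argument is the same for finite and infinite $W$. It involves no Hecke algebra, parabolic
subgroup, topology or induction on the rank. The only results quoted are the textbook facts about
roots listed in 1.1.

\subhead 0.3\endsubhead
The results of Section 1 are known, and are proved here to keep the note self-contained. The space
$\Lambda$ and its basis $\xi_w$ go back to Kostant and Kumar \cite{KK}. For the description by
congruences see \cite{GKM}, and for arbitrary Coxeter groups see \cite{F}, \cite{P}. The action of
$W$ and the divided differences in 1.2 are standard in equivariant Schubert calculus. Proposition
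2.4 restates the description of $\phi$ by eigenvalues in \cite{L1}.

Traces of the involution exchanging two flags are used in \cite{LV}, \cite{LY}. Theorem 0.2 also
has a Hopf-algebraic analogue, due to Aguiar and Lauve \cite{AL}: the antipode of a graded
connected Hopf algebra with Hilbert series $h(u)$ has graded trace $h(u^2)/h(u)$. (For $\Lambda$
as a Hopf algebroid, see \cite{LXZ}.) To our knowledge, the deduction of Theorem 0.2 in Section 2
is new.

\head 1. The functions $\xi_w$\endhead
\subhead 1.1\endsubhead
Let $V$ be the geometric representation of $W$ over $\bold R$, with basis $\{\alpha_s;s\in S\}$.
Let $T\subset W$ be the set of reflections and $\alpha_t$ the positive root attached to $t\in T$.
We let $*$ act on $V$ by $\alpha_s^*=\alpha_{s^*}$, so that $(wv)^*=w^*v^*$ and
$\alpha_t^*=\alpha_{t^*}$. Then $W$ and $*$ act on the symmetric algebra $A=\bigoplus_dA_d$ of
$V$; here $A_1=V$, and $A_d=0$ for $d<0$. The following facts can be found in \cite{H, 5.4--5.7}.

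(a) The $\alpha_t$ are pairwise non-proportional, and $w\alpha_t=\pm\alpha_{wtw^{-1}}$. A
reflection $t$ sends $\alpha_t$ to $-\alpha_t$ and acts trivially on $V/\bold R\alpha_t$, hence on
$A/\alpha_tA$.

(b) For $t\in T$, $w\in W$ we have $l(tw)\ne l(w)$, and $l(tw)<l(w)$ if and only if
$w^{-1}\alpha_t<0$. The set $N(w)$ of all $t$ with this property has $l(w)$ elements.

(c) Each $s\in S$ permutes the positive roots other than $\alpha_s$. Hence, if $t\in N(w)$ and
$t\ne s$, then $sts\in N(sw)$.

Put $e_w=\prod_{t\in N(w)}\alpha_t\in A_{l(w)}$. The map $\alpha\mapsto-w\alpha$ carries the
factors of $e_{w^{-1}}$ to those of $e_w$. Thus
$$w(e_{w^{-1}})=(-1)^{l(w)}e_w,\qquad e_w^*=e_{w^*}.\tag d$$
We write $W_{<n}=\{x\in W;l(x)<n\}$.

\subhead 1.2\endsubhead
By a {\it module} we mean a graded $A$-module $M=\bigoplus_{d\ge0}M_d$ which has a homogeneous
$A$-basis and satisfies $\dim M_d<\infty$ for all $d$. For $X\subset W$, call a function
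$f:X\to M$ {\it admissible} if
$$f(tx)-f(x)\in\alpha_tM\quad\text{whenever }t\in T\text{ and }x,tx\in X.$$
Let $f:X\to A$ be admissible and let $w\in W$. By 1.1(a), the functions
$$(wf)(x)=w(f(w^{-1}x)),\qquad f^*(x)=f(x^*)^*$$
are admissible on $wX$ and on $X^*$ respectively. We claim:

(a) {\it For $t\in T$, the function $g=(f-tf)/\alpha_t$ on $X\cap tX$ has values in $A$ and is
admissible.}

Indeed, $t(f(tx))\equiv f(tx)\equiv f(x)$ modulo $\alpha_t$, so $g(x)\in A$. For a reflection
$t'\ne t$, the congruences modulo $\alpha_{t'}$ hold for $\alpha_tg$. They hold for $g$ because
$\alpha_{t'}$ is a prime of $A$ not dividing $\alpha_t$. For $t'=t$ we have
$g(tx)=t(g(x))\equiv g(x)$ modulo $\alpha_t$.

\proclaim{Proposition 1.3} Let $n\ge0$, $d\in\bold Z$. Every admissible function
$f:W_{<n}\to A_d$ extends to an admissible function $W_{<n+1}\to A_d$.
\endproclaim
The proof is by induction on $n$, the case $n=0$ being trivial. By 1.1(b) it suffices to find, for
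each $w$ of length $n\ge1$, a value $f(w)\in A_d$ congruent to $f(tw)$ modulo $\alpha_t$ for all
$t\in N(w)$.

Choose $s\in S\cap N(w)$. By 1.2(a), $(f-sf)/\alpha_s$ is admissible on $W_{<n-1}$. By induction
it extends from there to an admissible function $g:W_{<n}\to A_{d-1}$. The function
$h=f-\alpha_sg$ is admissible on $W_{<n}$ and agrees with $sf$ on $W_{<n-1}$. Hence $sh$ is
admissible on $sW_{<n}$, which contains $w$, and agrees with $f$ on $sW_{<n-1}$. Define
$$f(w)=(sh)(w)=s(h(sw)).$$
Modulo $\alpha_s$ we have $f(w)\equiv h(sw)\equiv f(sw)$. If $t\in N(w)$ and $t\ne s$, then
$l(stw)<l(sw)=n-1$ by 1.1(c). So $tw\in sW_{<n-1}$, and $f(w)\equiv(sh)(tw)=f(tw)$ modulo
$\alpha_t$. \qed

\subhead 1.4\endsubhead
For a module $M$, let $\Lambda(M)_d$ be the space of admissible functions $W\to M_d$. Then
$\Lambda(M)=\bigoplus_d\Lambda(M)_d$ is a graded $A$-module of functions $W\to M$. Let
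$\Lambda(M)^n$ be the subspace of functions vanishing on $W_{<n}$. We abbreviate $\Lambda(A)$ to
$\Lambda$.

Let $w\in W$. The function on $W_{<l(w)+1}$ equal to $e_w$ at $w$ and to $0$ elsewhere is
admissible. Applying 1.3 repeatedly, we extend it to an element $\xi_w\in\Lambda_{l(w)}$. For
$m\in M$, the function $\xi_wm:x\mapsto\xi_w(x)m$ belongs to $\Lambda(M)$.

\proclaim{Proposition 1.5} Let $M$ be a module.

(a) The map $F\mapsto(F(w))_{l(w)=n}$ identifies $\Lambda(M)^n/\Lambda(M)^{n+1}$ with
$\bigoplus_{l(w)=n}e_wM$.

(b) If $n>d$, then $\Lambda(M)^n\cap\Lambda(M)_d=0$.

(c) Every element of $\Lambda(M)$ is uniquely a finite sum $\sum_w\xi_wm_w$ with $m_w\in M$.
\endproclaim
Let $F\in\Lambda(M)^n$ and $l(w)=n$. Then $F(w)\in\alpha_tM$ for all $t\in N(w)$. Since $M$ is
free and the $\alpha_t$ are pairwise non-proportional, $F(w)\in e_wM$. Conversely, $\xi_wm$ lies
in $\Lambda(M)^n$, takes the value $e_wm$ at $w$, and vanishes at the other elements of length $n$.
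This gives (a).

A nonzero element of $e_wM$ has degree at least $l(w)$, so (a) implies (b). By (a) and (b) the
filtration is finite in each degree and the $\xi_wm$ span its quotients. This gives the existence
in (c). For uniqueness, evaluate a relation $\sum_w\xi_wm_w=0$ at a shortest $w$ with $m_w\ne0$.
\qed

\subhead 1.6\endsubhead
By 1.5(c), $\Lambda$ is itself a module, with basis $\{\xi_w;w\in W\}$. By 1.2, $W$ and $*$ act on
it, compatibly with their action on $A$. We have
$$\xi_w^*=\xi_{w^*},\tag a$$
$$tf-f\in\alpha_t\Lambda\quad\text{for }t\in T,\ f\in\Lambda.\tag b$$
The two sides of (a) have degree $l(w)$ and agree on $W_{<l(w)+1}$, so they are equal by 1.5(b).
Statement (b) is 1.2(a) with $X=W$. It shows in particular that $W$ acts trivially on
$\Lambda/V\Lambda$.

\head 2. The involutions $\pi$ and $\iota$\endhead
\subhead 2.1\endsubhead
Let $\Gamma=\Lambda(\Lambda)$. We regard $F\in\Gamma$ also as a function $W\times W\to A$, writing
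$F(x,y)=F(x)(y)$. By 1.5(c), $\Gamma$ is a module with basis
$$\xi_{v,w}:(x,y)\mapsto\xi_v(x)\xi_w(y)\qquad(v,w\in W),$$
where $\xi_{v,w}$ has degree $l(v)+l(w)$. Define three $\bold R$-linear involutions of the space
of all functions $W\times W\to A$ by
$$\gather(\pi F)(x,y)=F(y,x),\qquad(\iota F)(x,y)=x(F(x^{-1},x^{-1}y)),\\
F^*(x,y)=F(x^*,y^*)^*.\endgather$$
The third commutes with the other two. Put $\pi_*F=\pi(F^*)$ and $\iota_*F=\iota(F^*)$.

\proclaim{Proposition 2.2} The maps $\pi,\iota,*$ preserve each $\Gamma_d$, and $\pi_*,\iota_*$
are conjugate in $GL(\Gamma_d)$.
\endproclaim
We have $\pi\xi_{v,w}=\xi_{w,v}$ and, by 1.6(a), $\xi_{v,w}^*=\xi_{v^*,w^*}$. So $\pi$ and $*$
preserve $\Gamma_d$.

Let $F\in\Gamma_d$. In terms of the action of $W$ on $\Lambda$ we have
$(\iota F)(x)=x(F(x^{-1}))\in\Lambda_d$. For $t\in T$ put $t'=x^{-1}tx$. Then, modulo
$\alpha_t\Lambda$,
$$(\iota F)(tx)=tx(F(t'x^{-1}))\equiv x(F(t'x^{-1}))\equiv x(F(x^{-1}))=(\iota F)(x).$$
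The first congruence is 1.6(b). The second holds because $F$ is admissible and
$x\alpha_{t'}=\pm\alpha_t$. Thus $\iota F\in\Gamma_d$.

Finally, from $(\pi\iota F)(x,y)=y(F(y^{-1},y^{-1}x))$ we get
$$(\pi\iota\pi F)(x,y)=y(F(y^{-1}x,y^{-1}))=(\iota\pi\iota F)(x,y).$$
Hence $\pi\iota$ conjugates $\pi$ into $\iota$. Since it commutes with $*$, it conjugates $\pi_*$
into $\iota_*$. \qed

\subhead 2.3\endsubhead
For a degree-preserving linear endomorphism $\theta$ of a graded space $M$ with finite dimensional
pieces, put $\tr(\theta,M)=\sum_d\tr(\theta|M_d)u^d$. Suppose that $M$ is a module and that
$\theta(pm)=\gamma(p)\theta(m)$ for all $p\in A$, $m\in M$, where $\gamma\in GL(V)$. Then
$$\tr(\theta,M)=\tr(\theta,M/VM)/\det(1-u\gamma).\tag a$$
Indeed, $\theta$ acts as $\gamma\otimes\theta$ on $A_kM/A_{k+1}M=A_k\otimes M/VM$, and
$\tr(\gamma,A)=1/\det(1-u\gamma)$.

For $z\in\II_*$, let $\theta_z$ be the map $m\mapsto z(m^*)$ on $V$ or on $\Lambda$. Put
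$D_z=\det(1-u\theta_z|V)$. By 1.6, $\theta_z$ acts on the basis of $\Lambda/V\Lambda$ by
$\xi_w\mapsto\xi_{w^*}$. So (a) gives
$$\tr(\theta_z,\Lambda)=\PP_*(u)/D_z.\tag b$$

\proclaim{Proposition 2.4} For $z\in\II_*$ we have
$(-1)^{l(z)}D_1/D_z=\big(\frac{u-1}{u+1}\big)^{\phi(z)}$.
\endproclaim
This is clear for $z=1$. Otherwise choose $s\in S\cap N(z)$ and use induction on $l(z)$. The root
$\theta_z\alpha_s=z\alpha_{s^*}=(z^{-1}\alpha_s)^*$ is negative. By 1.1(a) it equals $-\alpha_s$
exactly when $sz=zs^*$.

Suppose that $sz=zs^*$. Then $sz\in\II_*$. The maps $\theta_z$ and $\theta_{sz}=s\theta_z$ act on
$\alpha_s$ by $-1$ and $1$ respectively, and they agree on $V/\bold R\alpha_s$. So
$D_{sz}/D_z=(1-u)/(1+u)$. In passing from $sz$ to $z$, both sides are therefore multiplied by
$(u-1)/(u+1)$.

Suppose that $sz\ne zs^*$. Then $sz\alpha_{s^*}<0$ by 1.1(c), so $l(szs^*)=l(z)-2$. Since
$\theta_{szs^*}=s\theta_zs$, neither side changes in passing from $szs^*$ to $z$. \qed

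\proclaim{Proposition 2.5} We have $\tr(\pi_*,\Gamma)=\PP(u^2)/D_1$.
\endproclaim
The map $\pi_*$ permutes the basis of $\Gamma$ by $\xi_{v,w}\mapsto\xi_{w^*,v^*}$. The fixed basis
elements are the $\xi_{w^*,w}$ ($w\in W$), of degree $2l(w)$. Apply 2.3(a) with $\gamma=*$. \qed

\proclaim{Proposition 2.6} We have $\tr(\iota_*,\Gamma)=\PP_*(u)\Cal R(u)/D_1$.
\endproclaim
For $F\in\Gamma$, $x\in W$ we have $(\iota_*F)(x)=x(F((x^*)^{-1})^*)$ in $\Lambda$. Hence
$\iota_*$ preserves the filtration of $\Gamma$ by the subspaces $\Lambda(\Lambda)^n$, which is
finite in each degree by 1.5(b). By 1.5(a), the associated graded space is
$\bigoplus_{z\in W}e_z\Lambda$.

On this space $\iota_*$ sends the summand indexed by $z$ to the one indexed by $(z^*)^{-1}$. So
only the summands with $z\in\II_*$ contribute to the trace. By 1.1(d), $\iota_*$ acts on such a
summand by
$$e_zf\mapsto z(e_z^*f^*)=z(e_{z^{-1}})\theta_z(f)=(-1)^{l(z)}e_z\theta_z(f).$$
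Since $e_z$ has degree $l(z)$, we obtain from 2.3(b) and 2.4 that
$$\tr(\iota_*,\Gamma)=\sum_{z\in\II_*}(-u)^{l(z)}\frac{\PP_*(u)}{D_z}
=\frac{\PP_*(u)}{D_1}\sum_{z\in\II_*}u^{l(z)}\Big(\frac{u-1}{u+1}\Big)^{\phi(z)}.\qed$$

\subhead 2.7\endsubhead
By 2.2, the traces in 2.5 and 2.6 are equal. Multiplying by $D_1$ gives
$$\PP(u^2)=\PP_*(u)\Cal R(u).$$
As $\PP_*(u)$ has constant term $1$, Theorem 0.2 follows. \qed

\subhead 2.8\endsubhead
The definitions in 2.1 come from the following picture, which the proof does not use. If $W$ is the
Weyl group of a complex semisimple group $G$, then $\Gamma$ is the $G$-equivariant cohomology of
the variety of triples of Borel subgroups, with degrees halved. The involution $\iota$ exchanges
the first two members of a triple, and $\pi$ exchanges the last two. For $G=SL_2$, the equality of
the two traces reads
$$\frac{1+u^2}{1-u}=(1+u)\Big(\frac1{1-u}-\frac u{1+u}\Big).$$

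\Refs\widestnumber\key{GKM}
\ref\key AL\by M. Aguiar and A. Lauve\paper The characteristic polynomial of the Adams operators on
graded connected Hopf algebras\jour Algebra Number Theory\vol9\yr2015\pages547--583\endref
\ref\key dM\by R. de Man\paper Length-generating functions for twisted involutions of Coxeter
groups\jour arXiv:2609.08000\endref
\ref\key F\by P. Fiebig\paper The combinatorics of Coxeter categories\jour Trans. Amer. Math. Soc.
\vol360\yr2008\pages4211--4233\endref
\ref\key GKM\by M. Goresky, R. Kottwitz and R. MacPherson\paper Equivariant cohomology, Koszul
duality, and the localization theorem\jour Invent. Math.\vol131\yr1998\pages25--83\endref
\ref\key H\by J. E. Humphreys\book Reflection groups and Coxeter groups\publ Cambridge Univ. Press
\yr1990\endref
\ref\key KK\by B. Kostant and S. Kumar\paper The nil Hecke ring and cohomology of $G/P$ for a
Kac-Moody group $G$\jour Adv. Math.\vol62\yr1986\pages187--237\endref
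\ref\key LXZ\by M. Lanini, R. Xiong and K. Zainoulline\paper Structure algebras, Hopf algebroids
and oriented cohomology of a group\jour preprint\yr2023\endref
\ref\key L1\by G. Lusztig\paper A bar operator for involutions in a Coxeter group\jour Bull. Inst.
Math. Acad. Sin. (N.S.)\vol7\yr2012\pages355--404\endref
\ref\key L2\by G. Lusztig\paper Some power series involving involutions in Coxeter groups
\jour Represent. Theory\vol19\yr2015\pages281--289\endref
\ref\key LV\by G. Lusztig and D. A. Vogan, Jr.\paper Hecke algebras and involutions in Weyl groups
\jour Bull. Inst. Math. Acad. Sin. (N.S.)\vol7\yr2012\pages323--354\endref
\ref\key LY\by G. Lusztig and Z. Yun\paper A $(-q)$-analogue of weight multiplicities
\jour arXiv:1203.0521\endref
\ref\key MW\by E. Marberg and G. White\paper Variations of the Poincar\'e series for affine Weyl
groups and $q$-analogues of Chebyshev polynomials\jour arXiv:1410.2772\endref
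\ref\key P\by L. Patimo\paper A Hom formula for Soergel modules\jour arXiv:2504.06161\endref
\endRefs
\enddocument
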